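\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\mathrm{Re}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Stability of detonation profiles for Majda's model]{Spectral stability and instability of strong detonation profiles for Majda's combustion model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide whether the strong detonations of Majda's model are always spectrally stable. Without viscosity they are, for every ignition function, heat release and reaction rate. The proof is a weighted energy estimate in integrated variables, after a change of unknowns that removes the derivative of the ignition function. With viscosity they are not. For every ignition function, and under an explicit bound on the heat release, the profile has a positive eigenvalue when the reaction is fast and species diffusion is zero or small. Without species diffusion, stability is first lost through a pair of nonzero imaginary eigenvalues as the heat release increases. Earlier numerical studies of this model had found only stable waves.
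\end{abstract}

\maketitle

\section{Introduction}

Majda's model of dynamic combustion \cite{Ma} is the system
\begin{equation}\label{model}
\begin{aligned}
u_t+f(u)_x&=Bu_{xx}+qk\varphi(u)z,\\
z_t&=Dz_{xx}-k\varphi(u)z,
\end{aligned}
\end{equation}
for $x\in\R$ and $t>0$. The scalar $u$ lumps together density, velocity and temperature, and $z$ is the fraction of unburned gas. The constants $q>0$, $k>0$, $B\ge0$ and $D\ge0$ are the heat release, reaction rate, viscosity and species diffusivity. We assume that $f\in C^2$ with $f''>0$. The \emph{ignition function} $\varphi\in C^1$ vanishes for $u\le u_i$ and is positive for $u>u_i$. The usual example is the Arrhenius law $\varphi=\exp(-\mathcal E/(u-u_i))$, but we do not require $\varphi$ to be monotone. Majda's original system has $D=0$, and $B=D=0$ is the inviscid, or ZND, model.

System \eqref{model} is the standard simplified setting for the interaction of a shock with a reaction. A \emph{strong detonation} is a traveling wave
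\[
(u,z)=(U,Z)(x-st),\qquad (U,Z)(+\infty)=(u_+,1),\qquad (U,Z)(-\infty)=(u_-,0),
\]
with $f'(u_+)<s<f'(u_-)$. Detonations in real gases are often unstable, and then pulsate or ``gallop'' (see \cite{TZ}). Whether \eqref{model} captures this behavior is a question that goes back to Majda; see \cite{LRTZ,HLZ}.

For the viscous model, earlier results point toward stability. Liu and Ying \cite{LY} proved nonlinear stability for small heat release, and Roquejoffre and Vila \cite{RV} studied the limit of small viscosity. Lyng and Zumbrun \cite{LZ} computed a stability index, which gives the parity of the number of unstable eigenvalues, and found it consistent with stability. Lyng, Raoofi, Texier and Zumbrun \cite{LRTZ} reduced nonlinear stability to an Evans function condition. Humpherys, Lyng and Zumbrun \cite{HLZ} tested that condition numerically over a wide range of parameters. They found no instability and concluded that the model does not gallop. Pulsations have been observed in related scalar models with modified kinetics \cite{RT,KFR}. We know of no earlier example of an unstable strong detonation of \eqref{model}.

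For the inviscid model, Jung and Yao \cite{JY} proved spectral stability for step ignition functions, whose profiles are explicit. The most general result known to us is that of Jung, Yang and Zumbrun \cite{JYZ}. They reduced the problem to one of Sturm--Liouville type and obtained stability under an upper bound on $\varphi'/\varphi$ along the profile. Ignition functions violating that bound were left open.

This paper settles both spectral questions. The precise statements are Theorems \ref{thm:inv}, \ref{thm:visc} and \ref{thm:onset}.

\begin{mtheorem}
Let $f$ and $\varphi$ be as above, with $f'(u_+)\ge0$.
\begin{itemize}
\item[(a)] If $B=D=0$, every strong detonation is spectrally stable.
\item[(b)] Let $B>0$, and suppose that
\begin{equation}\label{cond}
sq<s(u_i-u_+)-\big(f(u_i)-f(u_+)\big).
\end{equation}
For every sufficiently large $k$ there is a spectrally unstable strong detonation with the given speed and end states, for $D=0$ and for all small $D>0$.
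\item[(c)] Fix such a $k$, let $D=0$, and let the heat release increase from zero. Then stability is first lost through a pair of eigenvalues $\pm i\tau$ with $\tau>0$.
\end{itemize}
\end{mtheorem}

Let us comment on the proofs. For (a) we follow the strategy that Folino, Plaza and Zhelyazov \cite{FPZ} used for weak dispersive shocks in quantum hydrodynamics, which builds on Goodman's work \cite{Go}. One integrates the conserved perturbation, makes an invertible change of unknowns with coefficients taken from the profile, and finds a weighted energy whose signs come from the monotonicity of the profile. Here the change of unknowns can be chosen so that $\varphi'$ disappears, and no smallness assumption is needed. The weights are built from a positive steady solution, as in the classical ground state transformation. A related use of the translation mode for strong gas shocks appears in \cite{Hu}.

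For (b) we eliminate $\varphi'$ in a similar way, this time to obtain bounds that are uniform in $k$. As $k\to\infty$, the reaction zone shrinks to a point inside the viscous shock layer. This point releases heat in proportion to its speed, and so amplifies its own displacement. A comparable feedback drives the pulsations of gasless flames \cite{MS}. Our result requires $Bk$ to be large, so it does not conflict with the computations in \cite{HLZ}. All of our results are spectral.

\subsection*{Plan of the paper}
Section \ref{sec:prof} describes the profiles. Section \ref{sec:problem} sets up the eigenvalue problem and the new variables. The energy estimate and part (a) are in Section \ref{sec:stab}, and parts (b) and (c) are in Section \ref{sec:instab}. We close with some open problems. Appendix \ref{app} treats $D>0$.

\subsection*{Notations}
From now on $x$ stands for $x-st$, and $'=d/dx$ on functions of $x$. The conjugate of $\lambda$ is $\lambda^*$, and $\|\cdot\|$ is the $L^2(\R)$ norm. Positive constants $C,c$ may change from line to line. Along a profile we write
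\[
\kappa:=f'(U)-s,\qquad r:=k\varphi(U),\qquad r_u:=k\varphi'(U).
\]
The limits of $\kappa$ and $r$ at $\pm\infty$ are $\kappa_\pm$ and $r_\pm$.

\section{Properties of detonation profiles}\label{sec:prof}

\subsection{End states}

Let $s>f'(u_+)\ge0$, and define the strictly convex function
\[
g(u):=f(u)-f(u_+)-s(u-u_+).
\]
We make the standard assumptions for a strong detonation:
\begin{itemize}
\item $g$ has a second zero $u_*>u_+$, the von Neumann state;
\item $g+sq$ has two zeros $u_w<u_-$, the weak and strong burned states;
\item $u_+<u_i<u_-$.
\end{itemize}
Then $\kappa_+<0<\kappa_-$ and $r_+=0<r_-$. The Rankine--Hugoniot relation $g(u_-)=-sq$ reads
\begin{equation}\label{RH}
s(u_--u_+-q)=f(u_-)-f(u_+)>0.
\end{equation}
Condition \eqref{cond} says that $g(u_i)+sq<0$, that is, $u_w<u_i$.

For $D=0$, one integration gives the profile equations
\begin{equation}\label{prof}
BU'=g(U)+sq(1-Z),\qquad sZ'=k\varphi(U)Z.
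\end{equation}

\subsection{Inviscid profiles}

If $B=D=0$, the wave equals $(u_+,1)$ for $x>0$ and has a Lax shock at $x=0$, with left state $(u_*,1)$. Values at $x=0$ are understood as limits from the left, and $J:=u_*-u_+$.

Since $g'>0$ on $[u_-,u_*]$, the first equation of \eqref{prof} determines $U\in[u_-,u_*]$ as an increasing function of $Z\in[0,1]$. The second equation then determines $Z$ on $x\le0$. There, $\kappa$ and $r$ lie between positive constants, and
\begin{equation}\label{mono}
\kappa U'=sqZ'=qrZ>0.
\end{equation}
As $x\to-\infty$ we have $U-u_-=O(Z)$, and $Ze^{-r_-x/s}$ has a positive limit.

\subsection{Viscous profiles}

If $B>0$, we rescale $x$ and $t$ so that $B=1$. This replaces $(k,D)$ by $(Bk,D/B)$. Assume \eqref{cond}, and let $V_\pm$ solve
\[
V_+'=g(V_+),\qquad V_-'=g(V_-)+sq,\qquad V_\pm(0)=u_i.
\]
Then $V_+$ decreases from $u_*$ to $u_+$, and $V_-$ decreases from $u_-$ to $u_w$. For $x<0$ set
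\[
\psi(x):=\min\{\varphi(u):V_-(x)\le u\le u_*\}.
\]
This function is positive and nonincreasing.

\begin{lemma}\label{lem:prof}
Let $B=1$ and $D=0$, and let $q\ge0$ satisfy \eqref{cond}. For each $k>0$ there is a profile, unique up to translation. It can be normalized so that $(U,Z)=(V_+,1)$ for $x\ge0$. For $x\le0$ it satisfies $V_-\le U\le V_+$ and
\begin{gather}
0<Z(x)\le\exp\Big(-\frac ks\int_x^0\psi\Big),\label{Zbound}\\
0\le U(x)-V_-(x)\le C\int_x^0e^{-c(\zeta-x)}Z(\zeta)\,d\zeta,\label{Ubound}
\end{gather}
with $C,c$ independent of $k$. In particular, $U\to V_-$ uniformly on $(-\infty,0]$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Any profile has a last point at which $U=u_i$, and we translate it to $x=0$. To its right $Z$ is constant, so $(U,Z)=(V_+,1)$. This proves uniqueness.

Now solve \eqref{prof} backward from $(u_i,1)$. Then $0<Z\le1$, so $g(U)\le U'\le g(U)+sq$. Comparison gives $V_-\le U\le V_+$, so the solution is global. It also gives $\varphi(U)\ge\psi$, and hence \eqref{Zbound}.

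By convexity, $(U-V_-)'\ge g'(V_-)(U-V_-)-sqZ$. Since $g'(V_-)$ is bounded and tends to $\kappa_->0$ at $-\infty$, integration gives \eqref{Ubound}. Thus $(U,Z)\to(u_-,0)$ exponentially as $x\to-\infty$. The last assertion follows because $\int_{-\infty}^0Z\to0$ as $k\to\infty$.
\end{proof}

\section{The stability problem}\label{sec:problem}

\subsection{Perturbation equations and the linearized operator}

Perturbations $e^{\lambda t}(u,z)(x)$ of the profile satisfy, to first order,
\begin{equation}\label{ev}
\begin{aligned}
\lambda u&=Bu''-(\kappa u)'+q(rz+r_uZu),\\
\lambda z&=Dz''+sz'-(rz+r_uZu).
\end{aligned}
\end{equation}
For $B=1$, the right-hand side defines a closed operator $\cL_D$ on $L^2\times L^2$. Its domain is $H^2\times H^1$ if $D=0$, and $H^2\times H^2$ if $D>0$.

For $B=D=0$, system \eqref{ev} holds away from the shock. Let $\Re\lambda\ge0$. On $x>0$ we have $\kappa_+u'=-\lambda u$ and $sz'=\lambda z$, so decaying solutions vanish there.

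On $x\le0$, the coefficients of the system for $(\kappa u,z)$ converge exponentially as $x\to-\infty$. The limiting matrix has eigenvalues $-\lambda/\kappa_-$ and $(\lambda+r_-)/s$. By Levinson's theorem \cite{CL}, the solutions that tend to zero form a line. It is spanned by a solution $(u_\lambda,z_\lambda)$, analytic in $\lambda$ near $\{\Re\lambda\ge0\}$, with
\begin{equation}\label{decay}
(u_\lambda,z_\lambda)=O(e^{r_-x/s})=O(Z)\qquad\text{as }x\to-\infty.
\end{equation}

Let the shock be displaced by $\eta e^{\lambda t}$. Linearizing the continuity of $z$ and the jump condition for $u$ gives
\[
z+Z'\eta=0,\qquad \lambda J\eta=\kappa(u+U'\eta)\qquad\text{at }x=0.
\]
Using \eqref{mono} and eliminating $\eta$, we see that normal modes correspond to zeros of the Evans--Lopatinski determinant
\begin{equation}\label{Delta}
\Delta(\lambda):=\big[\lambda Jz_\lambda+Z'(\kappa u_\lambda-sqz_\lambda)\big]_{x=0}.
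\end{equation}

\begin{definition}
An inviscid detonation is \emph{spectrally stable} if the only zero of $\Delta$ in $\{\Re\lambda\ge0\}$ is a simple zero at the origin. A viscous detonation is \emph{spectrally unstable} if $\cL_D$ has an eigenvalue with positive real part.
\end{definition}

\subsection{New perturbation variables}

Let $D=0$. The quantity $u+qz$ is conserved, so for exponentially decaying solutions we introduce $Y(x):=\int_{-\infty}^x(u+qz)$. Then \eqref{ev} becomes
\begin{equation}\label{int}
\begin{aligned}
Y'&=u+qz,\\
Bu'&=\kappa u-sqz+\lambda Y,\\
sz'&=(\lambda+r)z+r_uZu.
\end{aligned}
\end{equation}
Conversely, every solution of \eqref{int} gives a solution of \eqref{ev}. At $\lambda=0$, system \eqref{int} has the solution $(Y_1,U',Z')$, where
\[
Y_1:=U+qZ-u_+-q.
\]
By \eqref{RH}, $Y_1(-\infty)>0$.

For the rest of this section $B=0$ and $x\le0$. Define
\[
\vartheta:=\frac{\kappa}{\kappa+s}=1-\frac{s}{f'(U)},\qquad N:=\vartheta Y-\frac{\kappa u}{r}.
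\]
The map $(Y,u)\mapsto(Y,N)$ is invertible, with bounded coefficients.

\begin{lemma}\label{lem:change}
Every solution of \eqref{int} with $B=0$ satisfies
\begin{equation}\label{new}
N'=\vartheta'Y-\frac{\lambda}{\kappa}N,\qquad sY'=\lambda Y+r\Big(Y-\frac N\vartheta\Big),
\end{equation}
and
\begin{equation}\label{zrec}
sqz=\lambda Y+r(\vartheta Y-N).
\end{equation}
\end{lemma}

\begin{proof}
Put $p:=\kappa u/r=\vartheta Y-N$. The second equation of \eqref{int} is $sqz=\lambda Y+rp$, which is \eqref{zrec}. Hence
\[
sY'=su+sqz=\lambda Y+rp/\vartheta,
\]
which is the second equation of \eqref{new}.

By \eqref{mono}, $r'p=r_u\kappa U'u/r=qr_uZu$. Therefore $(\kappa u)'=rp'+qr_uZu$, and the terms containing $r_u$ cancel in the first equation of \eqref{ev}. What remains is
\[
p'=qz-\frac{\lambda p}{\kappa}=\frac{\lambda Y+rp}{s}-\frac{\lambda p}{\kappa}.
\]
Since $(1-\vartheta)/s=\vartheta/\kappa$, we conclude that
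\[
N'=\vartheta'Y+\vartheta Y'-p'=\vartheta'Y-\frac{1-\vartheta}{s}\lambda Y+\frac{\lambda p}{\kappa}=\vartheta'Y-\frac\lambda\kappa N.\qedhere
\]
\end{proof}

\subsection{Signs of the coefficients}

By \eqref{mono}, the value of $N$ associated with $(Y_1,U',Z')$ is $N_1:=\vartheta Y_1-qZ$. Note that $Y_1(0)=J$ and $N_1(0)=\vartheta(0)J-q$.

\begin{lemma}\label{lem:signs}
On $(-\infty,0]$, the functions $Y_1$ and $N_1$ lie between positive constants. The functions
\[
\alpha:=\frac{N_1'}{N_1},\qquad\beta:=\frac{rN_1}{s\vartheta Y_1},\qquad w:=\frac{Y_1N_1}{Z}
\]
are positive, and $w'=(\alpha-\beta)w$.
\end{lemma}

\begin{proof}
The function $Y_1$ is increasing and has a positive limit at $-\infty$. Convexity of $f$ and monotonicity of $U$ give
\[
\vartheta'=sf''(U)U'/f'(U)^2>0.
\]
By \eqref{new} at $\lambda=0$, we have $N_1'=\vartheta'Y_1>0$. Moreover $N_1(-\infty)=\vartheta(-\infty)Y_1(-\infty)>0$. This proves the positivity claims. The second equation of \eqref{new} gives $Y_1'/Y_1=r/s-\beta$. Since $Z'/Z=r/s$, the formula for $w'$ follows.
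\end{proof}

\section{Spectral stability of inviscid detonations}\label{sec:stab}

\subsection{Energy estimate}

Let $(Y,N)$ correspond to $(u_\lambda,z_\lambda)$, and set $y:=Y/Y_1$ and $n:=N/N_1$.

\begin{lemma}[energy estimate]\label{lem:energy}
If $\Re\lambda\ge0$, then
\begin{equation}\label{EE}
\begin{aligned}
2\Re\lambda\int_{-\infty}^0w\Big(\frac{|n|^2}{\kappa}+\frac{|y|^2}{s}\Big)dx&+\int_{-\infty}^0w(\alpha+\beta)|y-n|^2dx\\
&=w(0)\big(|y(0)|^2-|n(0)|^2\big),
\end{aligned}
\end{equation}
and $|n(0)|<|y(0)|$.
\end{lemma}

\begin{proof}
The pair $(Y_1,N_1)$ solves \eqref{new} at $\lambda=0$. Hence \eqref{new} becomes
\begin{equation}\label{yn}
n'=-\frac\lambda\kappa n+\alpha(y-n),\qquad y'=\frac\lambda sy+\beta(y-n).
\end{equation}
Multiply these equations by $n^*$ and $y^*$ respectively, and use
\begin{align*}
2\Re\big(n^*(y-n)\big)&=|y|^2-|n|^2-|y-n|^2,\\
2\Re\big(y^*(y-n)\big)&=|y|^2-|n|^2+|y-n|^2.
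\end{align*}
Since $w'=(\alpha-\beta)w$, we obtain
\[
\big[w(|y|^2-|n|^2)\big]'=2(\Re\lambda)\,w\Big(\frac{|n|^2}{\kappa}+\frac{|y|^2}{s}\Big)+w(\alpha+\beta)|y-n|^2.
\]
By \eqref{decay}, $y$ and $n$ are $O(Z)$, while $w=O(1/Z)$. So there is no boundary term at $-\infty$, and integration gives \eqref{EE}.

If the left side of \eqref{EE} vanished, we would have $y\equiv n$. Then \eqref{yn} would give $\lambda y/s=y'=-\lambda y/\kappa$, so that $\lambda y=0$ and $y'=0$. Since $y$ decays, $y=n=0$. Thus $u_\lambda=0$ and, by \eqref{zrec}, $z_\lambda=0$. This is a contradiction, so the left side is positive.
\end{proof}

\subsection{Zeros of the determinant}

\begin{theorem}[inviscid stability]\label{thm:inv}
Let $B=D=0$. Under the assumptions of Section 2.1, the strong detonation is spectrally stable for every ignition function $\varphi$ and every $k>0$.
\end{theorem}

\begin{proof}
By \eqref{int} and \eqref{Delta}, $\Delta(\lambda)=\lambda\,[Jz_\lambda-Z'Y]_{x=0}$. Substitute \eqref{zrec}, together with $sZ'(0)=r(0)$, $Y(0)=Jy(0)$ and $N_1(0)=\vartheta(0)J-q$. This gives
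\[
\Delta(\lambda)=\lambda\,\frac{Jy(0)}{sq}\left[J\lambda+r(0)N_1(0)\Big(1-\frac{n(0)}{y(0)}\Big)\right].
\]
Let $\Re\lambda\ge0$. By Lemma \ref{lem:energy}, $y(0)\ne0$ and the bracket has positive real part. Hence the analytic function $\Delta(\lambda)/\lambda$ has no zero in the closed right half-plane, the origin included.
\end{proof}

\begin{remark}
No bound on $\varphi'$ is needed because $r_u$ is absent from \eqref{new}. The origin of the variable $N$ is nonlinear: $N/\vartheta$ is the linearization of $\int^x(u+qz)-\Theta(u)$, where $\Theta'=f'/(k\varphi)$.
\end{remark}

\section{Spectral instability of viscous detonations}\label{sec:instab}

Throughout this section $B=1$ and \eqref{cond} holds. We first study a function $d(\lambda)$ that governs the limit $k\to\infty$. We then show that its zero gives an eigenvalue.

\subsection{The limiting dispersion relation}

\begin{lemma}\label{lem:ric}
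Let $\lambda>0$, and let $b$ be continuous on $(-\infty,0]$ with $|b|\le K$. The equation
\begin{equation}\label{ric}
m'=\lambda+bm-m^2
\end{equation}
has exactly one solution on $(-\infty,0]$ that lies between positive constants. This solution satisfies $|2m-\sqrt{K^2+4\lambda}|\le K$. It is strictly increasing in $\lambda$, and continuous in $(b,\lambda)$ for the supremum norm. Moreover,
\begin{equation}\label{ricexp}
\exp\int_\zeta^x(b-m)\le C\qquad(\zeta\le x\le0),
\end{equation}
where $C$ depends only on $K$ and on a positive lower bound for $\lambda$.
\end{lemma}

\begin{proof}
The stated interval of values is forward invariant under \eqref{ric}. Starting solutions in it at points that tend to $-\infty$, and taking a limit, gives existence. Since $b-m=m'/m-\lambda/m$, the left side of \eqref{ricexp} is at most $m(x)/m(\zeta)$.

If $\tilde m$ corresponds to $(\tilde b,\tilde\lambda)$, then $e=\tilde m-m$ satisfies
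\[
e'=(b-m-\tilde m)e+(\tilde b-b)\tilde m+\tilde\lambda-\lambda.
\]
By \eqref{ricexp} and $\tilde m\ge c$, the homogeneous equation decays exponentially forward. Variation of constants from $-\infty$ now gives uniqueness, continuity and monotonicity.
\end{proof}

Let $m_-$ be this solution for $b=g'(V_-)$. For $x\ge0$, define $m_+(x)$ by requiring that $m_+(-x)$ be the solution for $b(x)=-g'(V_+(-x))$. Solutions of $Y'=-m_+Y$ then decay at $+\infty$ and satisfy $Y''=g'(V_+)Y'+\lambda Y$. Put $\gamma_\pm:=|V_\pm'(0)|$ and
\[
d(\lambda):=\frac{\gamma_-}{m_-(0)}+\frac{\gamma_+}{m_+(0)}-q.
\]

\begin{lemma}\label{lem:d}
The function $d$ is continuous and strictly decreasing on $(0,\infty)$, with $d(0^+)=u_--u_+-q>0$ and $d(+\infty)=-q$. In particular, it has a unique zero $\lambda_*>0$.
\end{lemma}

\begin{proof}
Only the limit at zero does not follow directly from Lemma \ref{lem:ric}. The function $h:=|V_-'|/m_-$ vanishes at $-\infty$, and \eqref{ric} gives
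\[
h'=|V_-'|-\lambda|V_-'|/m_-^2.
\]
Thus $h\le u_--V_-$. Hence $1/m_-\le(u_--V_-)/|V_-'|\le C$ on $x\le0$, with $C$ independent of $\lambda$. Integrating the equation for $h$ gives $\gamma_-/m_-(0)=u_--u_i+O(\lambda)$. The same argument on $x\ge0$ gives $\gamma_+/m_+(0)=u_i-u_++O(\lambda)$. The limit is positive by \eqref{RH}.
\end{proof}

\subsection{Fast reactions}

\begin{theorem}[viscous instability]\label{thm:visc}
Let $B=1$, assume \eqref{cond}, and let $0<\varepsilon<\lambda_*$. There is $k_0$ such that for each $k\ge k_0$:
\begin{itemize}
\item[(i)] the operator $\cL_0$ has a real eigenvalue in $(\lambda_*-\varepsilon,\lambda_*+\varepsilon)$;
\item[(ii)] for all sufficiently small $D>0$, depending on $k$, system \eqref{model} has a spectrally unstable strong detonation with the same speed and end states.
\end{itemize}
\end{theorem}

\begin{proof}
We prove (i) here and (ii) in Appendix \ref{app}. Let $\lambda\in I:=[\lambda_*-\varepsilon,\lambda_*+\varepsilon]$. Constants are independent of $\lambda\in I$ and of large $k$.

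Let $(Y,u,z)$ be the real solution of \eqref{int} that satisfies
\[
z=0,\quad u=Y'=-m_+Y\quad\text{on }x\ge0,\qquad u(0)=U'(0)=-\gamma_+.
\]
It decays exponentially at $+\infty$ and is continuous in $\lambda$. We follow it backward in $x$.

\emph{Step 1: the interval $[-1,0]$.} Here $U'\le g(U)+sq$, and the right side converges uniformly to $V_-'<0$. So $U'\le-c$ for large $k$, and we may define
\[
\xi:=\frac u{U'},\qquad\chi:=\frac{sz}{Z}-r\xi,\qquad W:=Y-qZ\xi.
\]
Since $r(0)=0$, the initial values are
\[
\xi(0)=1,\qquad \chi(0)=0,\qquad W(0)=\frac{\gamma_+}{m_+(0)}-q.
\]
The last equation of \eqref{int} reads
\begin{equation}\label{zZ}
s(z/Z)'=\lambda z/Z+r_uu.
\end{equation}
Using $r_uu=r'\xi$, $U''=\kappa U'-qrZ$ and $sZ'=rZ$, we rewrite \eqref{int} as
\begin{align}
U'\xi'&=\lambda W+qZ(\lambda\xi-\chi),\label{a}\\
W'&=U'\xi+qZ(\chi/s-\xi'),\label{b}\\
\chi'&=\frac\lambda s\chi+\frac{Z'}{Z}(\lambda\xi-s\xi').\label{c}
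\end{align}
Again $r_u$ has disappeared.

Let $M:=|\xi|+|W|+|Z\chi|$. Equations \eqref{a} and \eqref{b} give $|\xi'|+|W'|\le CM$. By \eqref{c},
\[
(Z\chi)'=\frac{\lambda+r}{s}Z\chi+Z'(\lambda\xi-s\xi').
\]
The first term on the right is dissipative in the backward direction. Hence $-M'\le C(1+Z')M$ almost everywhere. Since $Z'\ge0$ and $\int Z'\le1$, Gronwall's inequality gives $M\le C$. Returning to \eqref{c}, we obtain
\begin{equation}\label{chi}
|\chi|\le C\ln(1/Z)\le Ck\qquad\text{on }[-1,0].
\end{equation}

Now let $k\to\infty$. By \eqref{Zbound} and \eqref{chi}, $Z$ and $Z\chi$ tend to zero boundedly and pointwise on $[-1,0)$. By \eqref{prof}, $U'\to V_-'$ in the same sense. Gronwall's inequality, applied to \eqref{a}--\eqref{b}, shows that $(\xi,W)$ converges uniformly to the solution of
\[
V_-'\xi_\infty'=\lambda W_\infty,\qquad W_\infty'=V_-'\xi_\infty
\]
with the same initial values. Equivalently,
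\begin{equation}\label{Winf}
\begin{gathered}
W_\infty''=g'(V_-)W_\infty'+\lambda W_\infty,\\
W_\infty(0)=\frac{\gamma_+}{m_+(0)}-q,\qquad W_\infty'(0)=-\gamma_-.
\end{gathered}
\end{equation}
At $x=-1$ we therefore have
\begin{equation}\label{data}
(Y,u)\to(W_\infty,W_\infty'),\qquad |Y|+|u|\le C,\qquad|z|\le CkZ.
\end{equation}

\emph{Step 2: the half-line $x\le-1$.} Here \eqref{Zbound} gives $Z\le e^{-ck|x|}$. So $|r_uZ|\le1$ for large $k$, and $z(-1)$ is bounded. The term $(\lambda+r)z$ in \eqref{int} is dissipative backward, and all other coefficients are bounded. Hence $|u|\le Ce^{C|x|}$. Then \eqref{zZ} and \eqref{data} yield
\begin{equation}\label{zsmall}
|z(x)|\le Ck\,e^{-(ck-C)|x|}\qquad(x\le-1).
\end{equation}
For large $k$, this decays exponentially, and $\int_{-\infty}^{-1}|z|\to0$ as $k\to\infty$.

Let $m$ be given by Lemma \ref{lem:ric} with $b=\kappa$, and put $\Pi:=u-mY$. From \eqref{int} and \eqref{ric},
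\[
\Pi'=(\kappa-m)\Pi-q(s+m)z.
\]
Let $\mu(x):=\exp\int_x^{-1}(\kappa-m)$, which is bounded by \eqref{ricexp}. Then
\[
F_k(\lambda):=\lim_{x\to-\infty}\mu\Pi=\Pi(-1)+q\int_{-\infty}^{-1}\mu(s+m)z\,dx
\]
is a continuous real function on $I$. If $F_k(\lambda)=0$, then
\[
\Pi(x)=-q\int_{-\infty}^x\frac{\mu(\zeta)}{\mu(x)}(s+m(\zeta))z(\zeta)\,d\zeta.
\]
By \eqref{ricexp} and \eqref{zsmall}, $\Pi$ decays exponentially at $-\infty$. Since $Y'=mY+\Pi+qz$ and $m\ge c$, so do $Y$ and $u$. Thus every zero of $F_k$ is an eigenvalue of $\cL_0$.

\emph{Step 3: change of sign.} By Lemmas \ref{lem:prof} and \ref{lem:ric}, $m\to m_-$ uniformly. With \eqref{data} and \eqref{zsmall}, this gives
\[
F_k(\lambda)\to\Pi_\infty(-1),\qquad\Pi_\infty:=W_\infty'-m_-W_\infty.
\]
By \eqref{Winf}, $\Pi_\infty'=(g'(V_-)-m_-)\Pi_\infty$ and $\Pi_\infty(0)=-m_-(0)d(\lambda)$. So $\Pi_\infty(-1)$ has the sign of $-d(\lambda)$. By Lemma \ref{lem:d}, $F_k(\lambda_*-\varepsilon)<0<F_k(\lambda_*+\varepsilon)$ for large $k$. Hence $F_k$ vanishes in the interior of $I$.
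\end{proof}

\begin{remark}
For $f=u^2/2$ one checks that
\[
m_\pm=\mp\tfrac12(V_\pm-s)+\sqrt{\lambda+\tfrac14(u_\pm-s)^2}.
\]
Take $u_+=0$, $s=u_i=1$ and $q=3/8$, so that $u_-=3/2$. Then
\[
d(\lambda)=\frac1{\sqrt{4\lambda+1}}+\frac1{2\sqrt{16\lambda+1}}-\frac38,
\]
and $2<\lambda_*<3$. The limit $\lambda_*$ depends on $\varphi$ only through $u_i$.
\end{remark}

\subsection{The onset of instability}

Let $D=0$. Fix data for which Theorem \ref{thm:visc}(i) holds, and call the heat release $q_0$. Keep $f,\varphi,u_+,s,k$ fixed, and let $q$ vary in $[0,q_0]$. Condition \eqref{cond} persists. The profiles of Lemma \ref{lem:prof} depend continuously on $q$, with uniform exponential convergence at $\pm\infty$.

The limiting coefficient matrices of \eqref{int} have eigenvalues
\[
\tfrac12\Big(\kappa_\pm+\sqrt{\kappa_\pm^2+4\lambda}\Big),\qquad\tfrac12\Big(\kappa_\pm-\sqrt{\kappa_\pm^2+4\lambda}\Big),\qquad\frac{\lambda+r_\pm}{s}.
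\]
Let $\Re\lambda\ge0$. At $-\infty$, two of them have real part at least $\min\{\kappa_-,r_-/s\}>0$, and the third has nonpositive real part. At $+\infty$, one has real part at most $\kappa_+<0$, and the others have nonnegative real part.

This splitting is uniform up to the imaginary axis. The standard construction \cite{KP} therefore gives an Evans function $E(\lambda,q)$, continuous on $\{\Re\lambda\ge0\}\times[0,q_0]$ and analytic in $\lambda$. It vanishes exactly when \eqref{int} has a nontrivial solution decaying exponentially at both ends. For $\Re\lambda>0$, its zeros are the eigenvalues of $\cL_0$.

\begin{theorem}[oscillatory onset]\label{thm:onset}
There is $q_*\in(0,q_0)$ such that $E(\cdot,q)$ has no zero in $\{\Re\lambda\ge0\}$ for $0\le q<q_*$. At $q=q_*$ there are zeros in that half-plane, and they all come in pairs $\pm i\tau$ with $\tau>0$.
\end{theorem}

\begin{proof}
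Let $(Y,u,z)$ be a nontrivial exponentially decaying solution with $\Re\lambda\ge0$. On $x\ge0$ we have $sz'=\lambda z$, so $z=0$ there. By \eqref{zZ},
\[
|z(x)|\le CZ(x)|x|^{1/2}\|u\|\qquad(x\le0).
\]
Hence $\|z\|\le C\|u\|$, and in particular $u\ne0$. We now establish three facts.

First, $|\lambda|$ is bounded uniformly in $q$. Indeed, multiplying the first equation of \eqref{ev} by $u^*$ and using $\Re\lambda\ge0$ gives
\[
|\lambda|\|u\|^2+\|u'\|^2\le C\|u\|\|u'\|+C\|u\|^2.
\]

Second, $\lambda\ne0$. Otherwise $u'=\kappa u$ on $x\ge0$, and the solution is a multiple of $(Y_1,U',Z')$. This is impossible, since $Y_1(-\infty)>0$.

Third, $q\ne0$. Otherwise $U=V_+$ and $Y''=\kappa Y'+\lambda Y$ with $\kappa'<0$. Goodman's identity
\[
\Re\lambda\,\|Y\|^2+\|Y'\|^2-\tfrac12\int_\R\kappa'|Y|^2dx=0
\]
would then force $u=Y'=0$.

So the set of $q$ for which $E(\cdot,q)$ has a zero in $\{\Re\lambda\ge0\}$ is compact, contains $q_0$, and does not contain $0$. Let $q_*>0$ be its minimum. By Rouch\'e's theorem, a zero with $\Re\lambda>0$ persists when $q$ decreases slightly. Hence there is no such zero at $q_*$, and $q_*<q_0$. The zeros at $q_*$ are thus imaginary and nonzero. They occur in conjugate pairs because \eqref{int} has real coefficients.
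\end{proof}

\section{Discussion and open problems}

In Majda's model, viscosity is necessary for the spectral instability of a strong detonation, and it can cause it. The inviscid waves are stable however sensitive the reaction rate is to $u$. Under \eqref{cond}, the viscous waves with $D=0$ are unstable for large $Bk$ however mild that sensitivity is. The stability index of \cite{LZ} detects only parity, so it cannot see a crossing of the kind in Theorem \ref{thm:onset}.

Such a crossing is the spectral scenario associated with galloping \cite{TZ}. We have not shown that it is simple and transversal, and we do not construct time-periodic solutions. This is the natural next step.

Theorem \ref{thm:inv} also supplies, for every ignition function, the inviscid input to the small-viscosity theory of \cite{Zu}, which \cite{JY} applied to step functions. We have not carried out that limit, nor a nonlinear analysis of the inviscid waves. Finally, our results do not cover viscous waves with $u_i\le u_w$, species diffusion comparable to viscosity, or the Chapman--Jouguet case $\kappa_-=0$.

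\appendix
\section{Small species diffusion}\label{app}

We prove Theorem \ref{thm:visc}(ii). Here $k$ is fixed and $0<D\le1$. Constants may depend on $k$ but not on $D$.

\subsection{The profiles}

With $P:=Z+DZ'/s$, the profile equations are
\[
U'=g(U)+sq(1-P),\qquad sP'=k\varphi(U)Z.
\]
Let $\mathcal K$ be the convex set of continuous functions $V$ on $(-\infty,0]$ with $V_-\le V\le V_+$. We give it the topology of locally uniform convergence. For $V\in\mathcal K$, put $\rho:=k\varphi(V)$ and consider
\[
D\ell'=\rho-s\ell-D\ell^2.
\]
The interval $[0,\sup\rho/s]$ is forward invariant. The difference of two nonnegative solutions decays forward at rate at least $s/D$. So there is a unique bounded nonnegative solution $\ell$, and it depends continuously on $V$. On $x\le-1$ we have $\rho\ge k\psi(-1)>0$, and the same invariance argument gives $\ell\ge c$ there. Set
\[
Z(x):=\frac{\exp(-\int_x^0\ell)}{1+D\ell(0)/s},\qquad P:=(1+D\ell/s)Z.
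\]
Then $sP'=\rho Z\ge0$ and $P(0)=1$. Moreover,
\begin{equation}\label{Pbound}
0<Z\le P\le\min\{1,Ce^{cx}\},\qquad P-Z\le CD.
\end{equation}

Let $U$ solve $U'=g(U)+sq(1-P)$ with $U(0)=u_i$. As in Lemma \ref{lem:prof}, $U\in\mathcal K$, its derivative is bounded, and \eqref{Ubound} holds with $P$ in place of $Z$. The map $V\mapsto U$ is continuous and has relatively compact range. By the Schauder--Tychonoff theorem it has a fixed point. Extend this fixed point to $x\ge0$ by
\[
U=V_+,\qquad P=1,\qquad Z=1-(1-Z(0))e^{-sx/D}.
\]
This is a profile with the required speed and end states.

As $D\to0$, the pairs $(U,P)$ are equicontinuous. By \eqref{Pbound}, every limit solves \eqref{prof} with data $(u_i,1)$ at $x=0$. So $(U,Z,U')$ converges locally uniformly to its value at $D=0$. The bounds \eqref{Pbound} and \eqref{Ubound} make the convergence uniform on $\R$.

\subsection{The eigenvalue}

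Write $\cL_D=\mathcal A_D+\mathcal B_D$, where
\[
\mathcal A_D:=\mathrm{diag}(\partial_x^2,\,D\partial_x^2+s\partial_x).
\]
The coefficients of $\mathcal B_D$ converge uniformly as $D\to0$. Hence $\mathcal B_D\to\mathcal B_0$ in norm, as operators from $H^1\times L^2$ to $L^2\times L^2$.

For large real $\lambda_0$, we have $\|\mathcal B_D(\lambda_0-\mathcal A_D)^{-1}\|\le1/2$ uniformly in $D\in[0,1]$. Also, for all $\omega\in\R$,
\[
\left|\frac1{\lambda_0+D\omega^2-is\omega}-\frac1{\lambda_0-is\omega}\right|\le\frac D{s^2}.
\]
A Neumann series now shows that $(\lambda_0-\cL_D)^{-1}\to(\lambda_0-\cL_0)^{-1}$ in operator norm.

For $\Re\lambda>0$, the limiting matrices of \eqref{ev} with $D=0$ have the eigenvalues listed in Section 5.3. At each end, two have positive real part and one has negative real part. Thus $\lambda-\cL_0$ is Fredholm of index zero in this half-plane \cite{KP}, and it is invertible at $\lambda_0$. The eigenvalue from part (i) is therefore isolated and of finite multiplicity. Such an eigenvalue persists under norm resolvent convergence \cite[Ch.~IV, \S3.5]{Ka}. So $\cL_D$ has an eigenvalue with positive real part for all small $D>0$. \qed

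\begin{thebibliography}{99}

\bibitem{CL} E. A. Coddington and N. Levinson, \emph{Theory of Ordinary Differential Equations}, McGraw-Hill, 1955.

\bibitem{FPZ} R. Folino, R. G. Plaza and D. Zhelyazov, Spectral stability of weak dispersive shock profiles for quantum hydrodynamics with nonlinear viscosity, arXiv:2210.16132 (2022).

\bibitem{Go} J. Goodman, Nonlinear asymptotic stability of viscous shock profiles for conservation laws, \emph{Arch. Rational Mech. Anal.} 95 (1986), 325--344.

\bibitem{Hu} J. Humpherys, Spectral stability for strong ideal-gas shock layers, arXiv:2610.22660 (2026).

\bibitem{HLZ} J. Humpherys, G. Lyng and K. Zumbrun, Stability of viscous detonations for Majda's model, \emph{Phys. D} 259 (2013), 63--80.

\bibitem{JYZ} S. Jung, Z. Yang and K. Zumbrun, Stability of strong detonation waves for Majda's model with general ignition functions, \emph{Quart. Appl. Math.} 79 (2021), 357--365.

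\bibitem{JY} S. Jung and J. Yao, Stability of ZND detonations for Majda's model, \emph{Quart. Appl. Math.} 70 (2012), 69--76.

\bibitem{KP} T. Kapitula and K. Promislow, \emph{Spectral and Dynamical Stability of Nonlinear Waves}, Springer, 2013.

\bibitem{KFR} A. R. Kasimov, L. M. Faria and R. R. Rosales, Model for shock wave chaos, \emph{Phys. Rev. Lett.} 110 (2013), 104104.

\bibitem{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1980.

\bibitem{LY} T.-P. Liu and L.-A. Ying, Nonlinear stability of strong detonations for a viscous combustion model, \emph{SIAM J. Math. Anal.} 26 (1995), 519--528.

\bibitem{LRTZ} G. Lyng, M. Raoofi, B. Texier and K. Zumbrun, Pointwise Green function bounds and stability of combustion waves, \emph{J. Differential Equations} 233 (2007), 654--698.

\bibitem{LZ} G. Lyng and K. Zumbrun, A stability index for detonation waves in Majda's model for reacting flow, \emph{Phys. D} 194 (2004), 1--29.

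\bibitem{Ma} A. Majda, A qualitative model for dynamic combustion, \emph{SIAM J. Appl. Math.} 41 (1981), 70--93.

\bibitem{MS} B. J. Matkowsky and G. I. Sivashinsky, Propagation of a pulsating reaction front in solid fuel combustion, \emph{SIAM J. Appl. Math.} 35 (1978), 465--478.

\bibitem{RT} M. I. Radulescu and J. Tang, Nonlinear dynamics of self-sustained supersonic reaction waves: Fickett's detonation analogue, \emph{Phys. Rev. Lett.} 107 (2011), 164503.

\bibitem{RV} J.-M. Roquejoffre and J.-P. Vila, Stability of ZND detonation waves in the Majda combustion model, \emph{Asymptot. Anal.} 18 (1998), 329--348.

\bibitem{TZ} B. Texier and K. Zumbrun, Transition to longitudinal instability of detonation waves is generically associated with Hopf bifurcation to time-periodic galloping solutions, \emph{Comm. Math. Phys.} 302 (2011), 1--51.

\bibitem{Zu} K. Zumbrun, Stability of detonation profiles in the ZND limit, \emph{Arch. Ration. Mech. Anal.} 200 (2011), 141--182.

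\end{thebibliography}

\end{document}
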